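\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\TT{\mathbb{T}}
\def\eps{\varepsilon}
\def\db{\bar\partial}
\def\dist{\operatorname{dist}}
\def\dv{\operatorname{div}}

\title{Uniform limits and rigidity of generalized complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a smooth uniform limit of generalized complex structures is integrable. This follows from a more general fact: for elliptic almost Dirac structures, the Nijenhuis tensor is weakly continuous under uniform convergence as long as it stays bounded in $L^p$ for some $p>1$. Its norms are therefore lower semicontinuous in the $C^0$-topology, and for the maximum norm we find the optimal rate, with exponent $2/3$. On a closed manifold we also show that every generalized complex structure that is $C^0$-close to a given one becomes $C^\infty$-close to it after a diffeomorphism and a gauge transformation by a 2-form. Hence Gualtieri's deformation family is complete in the $C^0$-topology. An explicit sequence of CR structures on $\R^5$ with a non-integrable limit shows that ellipticity cannot be omitted.
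\end{abstract}

\tableofcontents

\section{Introduction}

Generalized complex structures \cite{Hit,Gua} are the solutions of a nonlinear first order equation, the vanishing of a Nijenhuis tensor. For any equation of this kind there is a basic question, in the spirit of \cite{Gro}: do the solutions form a closed set in the $C^0$-topology? The Gromov--Eliashberg theorem answers it for symplectomorphisms. For commuting Hamiltonians it was answered by Cardin and Viterbo \cite{CV}. Entov and Polterovich \cite{EP} then proved that the maximum of a Poisson bracket is $C^0$-lower semicontinuous, and Buhovsky \cite{Buh} found the optimal rate; see \cite{CG} for recent work on Poisson manifolds. In these results the geometric structure is fixed, while maps or functions vary. Here we let the structure itself vary. {\it Is a uniform limit of generalized complex structures integrable? Can arbitrarily small uniform perturbations reduce the size of a Nijenhuis tensor by a definite amount?}

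Large deformations are known to be flexible. The Nijenhuis energy of compatible almost complex structures on a closed rational symplectic manifold has infimum zero \cite{Eva}, the Nijenhuis tensor can be uniformly small on closed manifolds without complex structures \cite{FSW}, and Qian and Tang \cite{QT} recently showed that almost complex structures on open manifolds are homotopic to complex ones. On the rigid side, one can pass to the limit in the Nijenhuis tensor under $C^\alpha$-convergence with $\alpha>1/2$, which is the range of the theory of Hill and Taylor \cite{HT}. Gualtieri's deformation theorem \cite{Gua} and Bailey's local normal form \cite{Bai} rely on estimates for several derivatives. The closest work to ours is that of Liu, Rao and Yang \cite{LRY} and Liu and Zhu \cite{LZ}, who use Hodge theory on K\"ahler manifolds to deform holomorphic top degree forms along integrable Beltrami differentials; in \cite{LZ} only a bound on the maximum norm is required. To our knowledge, the two questions above have remained open.

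We answer both of them, and we extend Gualtieri's theorem to deformations that are only uniformly small. The precise statements use the language of Dirac geometry.

\medskip

\noindent{\bf Almost Dirac structures and ellipticity.}
Let $M$ be a manifold with a closed 3-form $H$. A (complex) {\it almost Dirac structure} is a lagrangian subbundle $L$ of $(TM\oplus T^*M)\otimes\C$. A tensor $N_L$ measures its failure to be involutive for the Courant bracket. We call $L$ {\it elliptic} if it contains no nonzero real covector. Generalized almost complex structures are elliptic, whatever their type, and so are the structures whose integrable versions are transversely holomorphic foliations.

In coordinates, $L$ is the graph of a skew-symmetric matrix $\beta$, and $N_L$ is the sum of a linear term and a term of the form $\beta\,\nabla\beta$. The latter is not a divergence, and it is not weakly continuous under uniform convergence (Remark \ref{R:bound}).

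\medskip

\noindent{\bf Main results.}
Let $L$ be elliptic and $1<p\le\infty$. Theorem \ref{T:main} states that, if $L'$ is at a small uniform distance $\eps$ from $L$, then locally
\begin{equation}\label{Eq:intro}
\Big|\int (N_{L'}-N_L,\psi)\Big|\le C\eps\,\big(1+\|N_{L'}\|_{L^p}\big)\,\|\psi\|_{C^1}
\end{equation}
for all test sections $\psi$. No other derivative of $L'$ enters the estimate. It follows that integrability is $C^0$-closed, that $\|N_L\|_{L^p}$ is $C^0$-lower semicontinuous, and that on a closed manifold
$$
\|N_{L'}\|_{L^\infty}\ge \|N_L\|_{L^\infty}-C\eps^{2/3}.
$$
The exponent is optimal, and it is the one found in \cite{Buh} for Poisson brackets.

The proof has two steps. We first rescale the pure spinor of $L'$ by the solution of a scalar elliptic equation, in the manner of \cite{AB,LZ}. In contrast with \cite{LZ}, the result cannot be expected to be closed: $L'$ is not assumed integrable, and even generalized complex structures may have no closed local pure spinors. The second step shows that the differential of the rescaled spinor is nevertheless {\it bounded}, because it satisfies an elliptic system of its own.

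Our second result, Theorem \ref{T:flow}, concerns a generalized complex structure $L$ on a closed manifold. Every generalized complex structure $L'$ that is $C^0$-close to $L$ is carried to a $C^\infty$-close one by a heat flow of diffeomorphisms and gauge transformations. This gives the first arrow in the diagram
\begin{equation}\label{Diagram}
\{C^0\text{-small deformations}\}\longrightarrow
\{C^\infty\text{-small deformations}\}\longrightarrow
\{\text{Gualtieri's family}\},
\end{equation}
in which both arrows preserve the equivalence class. For example, every generalized complex structure uniformly close to the complex structure of $\C P^n$ is equivalent to a holomorphic Poisson structure. The use of a heat flow to prove $C^0$-statements comes from work on the Ricci flow \cite{MSim,KL,Bam}, and our a priori estimate adapts the one of Koch and Lamm \cite{KL}.

\medskip

\noindent{\bf Outline of the paper.}
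Section \ref{S:setup} fixes the conventions and derives the spinor identities that we need. Section \ref{S:main} contains the two theorems; the two steps of the proof of \eqref{Eq:intro} are Props.~\ref{P:step1} and \ref{P:step2}. Section \ref{S:examples} specializes the results to classical structures and shows that the exponent $2/3$ is optimal. Section \ref{S:CR} gives the non-elliptic counterexample.

\section{The geometric approach to almost Dirac structures}\label{S:setup}

We recall the framework of \cite{Cou,LWX,SW,Gua}. All structures in this paper, including the limits, are smooth.

\subsection{The Courant tensor}

Let $M$ be an $m$-dimensional manifold and $H$ a real closed 3-form. The bundle $\TT M=TM\oplus T^*M$ and its complexification $E$ carry the pairing $\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X)$ and the bracket
$$
[X+\xi,Y+\eta]_H=[X,Y]+\mathcal L_X\eta-{\bf i}_Yd\xi+{\bf i}_X{\bf i}_YH .
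$$
If $X_a$ denotes the vector part of a section $a$, then
\begin{equation}\label{Eq:axioms}
[a,b]_H+[b,a]_H=d\langle a,b\rangle,\qquad
X_a\langle b,c\rangle=\langle[a,b]_H,c\rangle+\langle b,[a,c]_H\rangle .
\end{equation}

\begin{definition}
An {\it almost Dirac structure} is an isotropic subbundle $L\subset E$ of rank $m$. Its {\it Courant tensor} $T_L\in\Gamma(\Lambda^3L^*)$ is given by $T_L(a,b,c)=\langle[a,b]_H,c\rangle$, and $L$ is {\it integrable} if $T_L=0$. We say that $L$ is {\it elliptic} if it contains no nonzero real covector. It is a {\it generalized almost complex structure} if $L\cap\bar L=0$, and a {\it generalized complex structure} if it is also integrable.
\end{definition}

The condition $L\cap\bar L=0$ clearly implies ellipticity.

We fix a Riemannian metric on $M$ and a Hermitian metric on $E$. We write $(\cdot,\cdot)$ for the real part of a Hermitian product. The distance $\dist(L_x,L'_x)$ is the norm of the difference of the orthogonal projections. To compare different structures, we let $N_L\in\Gamma(\Lambda^3E^*)$ be the pull-back of $T_L$ by the orthogonal projection $E\to L$. Remark \ref{R:Nij} explains why the classical Nijenhuis tensors can be used instead.

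\subsection{Gauge transformations and symmetries}\label{S:gauge}

The {\it gauge transformation} by a real 2-form $B$ is the map $e^B(X+\xi)=X+\xi+{\bf i}_XB$, see \cite{SW}. It preserves the pairing and ellipticity, and
$$
[e^Ba,e^Bb]_H=e^B[a,b]_{H-dB}.
$$
In local questions we may therefore assume that $H=0$.

If $\varphi$ is a diffeomorphism and $dB=\varphi^*H-H$, then $\Psi=\varphi_*\circ e^B$ preserves the bracket $[\cdot,\cdot]_H$. When $\varphi$ is isotopic to the identity, we say that $L$ and $\Psi(L)$ are {\it equivalent}. On a closed manifold, a time-dependent real section $e_t=X_t+\xi_t$ generates such maps $\Psi_t$: one takes the flow $\varphi_t$ of $X_t$ and $B_t=\int_0^t\varphi_s^*(d\xi_s+{\bf i}_{X_s}H)\,ds$. They satisfy
\begin{equation}\label{Eq:Psi}
\tfrac{d}{dt}\Psi_ta=-[e_t,\Psi_ta]_H,\qquad a\in\Gamma(E).
\end{equation}

\subsection{The failure of integrability in coordinates}\label{S:coord}

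Suppose that $E=L\oplus K$, with $L$ and $K$ lagrangian. The pairing identifies $K$ with $L^*$, and we write $\iota_a$ for the contraction of $\Lambda^\bullet K$ with $a\in L$. The almost Dirac structures transverse to $K$ are the graphs
$$
L_\beta=\{a_\beta:=a+\iota_a\beta\ :\ a\in L\},\qquad \beta\in\Gamma(\Lambda^2K).
$$

For the rest of this section, $M$ is an open subset of $\R^m$, $H=0$, and $E=L_0\oplus K_0$ is a {\it constant} lagrangian splitting. The bundle $E$ acts on forms by $(X+\xi)\cdot\rho={\bf i}_X\rho+\xi\wedge\rho$, and $a\cdot b\cdot\rho+b\cdot a\cdot\rho=\langle a,b\rangle\rho$. Let $\rho_0\neq0$ be a constant form annihilated by $L_0$, that is, a {\it pure spinor} of $L_0$. The map $\sigma\mapsto\sigma\cdot\rho_0$ identifies $\Lambda^\bullet K_0$ with the space of complex forms. Under this identification $K_0$ acts by exterior multiplication and $L_0$ acts by contraction, see \cite{ABM,Gua}. From now on, degrees refer to $\Lambda^\bullet K_0$.

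Write $dx^j=\kappa^j+\lambda^j$, with $\kappa^j\in K_0$ and $\lambda^j\in L_0$. Then
$$
d=\db+\partial,\qquad \db=\sum_j\kappa^j\wedge\partial_j,\qquad \partial=\sum_j\iota_{\lambda^j}\partial_j ,
$$
where $\db$ has degree $1$ and $\partial$ has degree $-1$. For a function $\beta$ with values in $\Lambda^2K_0$, put
\begin{equation}\label{Eq:tau}
\tau(\beta)=\db\beta-\sum_j(\iota_{\lambda^j}\beta)\wedge\partial_j\beta .
\end{equation}

\begin{lemma}\label{L:spinor}
Let $\tau=\tau(\beta)$. Then $T_{L_\beta}(a_\beta,b_\beta,c_\beta)=\iota_c\iota_b\iota_a\tau$. Moreover, for any function $f$, the degree one element $\Phi=\db f-\partial(f\beta)$ satisfies
\begin{align}
f\tau&=\db(f\beta)-\tfrac12\partial(f\beta\wedge\beta)-\beta\wedge\Phi,\label{Eq:div}\\
\db\Phi&=\partial(\beta\wedge\Phi+f\tau).\label{Eq:dPhi}
\end{align}
\end{lemma}

\begin{proof}
Here $e^{\pm\beta}$ denotes the exponential in the exterior algebra. We have
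$$
e^{\beta}\wedge d(fe^{-\beta})=\sum_j\big(\kappa^j\wedge{}+\iota_{\lambda^j}-(\iota_{\lambda^j}\beta)\wedge{}\big)(\partial_jf-f\partial_j\beta)=\Phi-f\tau ,
$$
and hence
\begin{equation}\label{Eq:drho}
d(fe^{-\beta})=e^{-\beta}\wedge(\Phi-f\tau).
\end{equation}
The degree three part of \eqref{Eq:drho} is \eqref{Eq:div}. Applying $d$ to \eqref{Eq:drho} and taking the degree two part gives \eqref{Eq:dPhi}.

The element $a_\beta$ acts as $e^{-\beta}\iota_ae^{\beta}$, so $L_\beta$ annihilates $\rho=e^{-\beta}$. Cartan's formulas show that the bracket of two sections $a,b$ acts as the graded commutator $[[d,a\cdot],b\cdot]$. Thus $[a_\beta,b_\beta]\cdot\rho=a_\beta\cdot b_\beta\cdot d\rho$. Acting with $c_\beta$ and using \eqref{Eq:drho} with $f=1$, we get
$$
T_{L_\beta}(a_\beta,b_\beta,c_\beta)\,\rho=c_\beta\cdot a_\beta\cdot b_\beta\cdot d\rho=-(\iota_c\iota_a\iota_b\tau)\,\rho . \qedhere
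$$
\end{proof}

Choose a Hermitian product on $K_0$, and let $\db^*$ be the formal adjoint of $\db$. The operator
$$
\Delta=\db\db^*+\db^*\db=-\sum_{j,k}(\kappa^j,\kappa^k)\,\partial_j\partial_k
$$
acts on each component separately. If $L_0$ is elliptic, then $\sum\xi_j\kappa^j\ne0$ for every real $\xi\neq0$, so the matrix $(\kappa^j,\kappa^k)$ is positive definite. In that case we always choose linear coordinates in which $\Delta=-\sum\partial_j^2$.

\section{Uniform limits and gauge transformations}\label{S:main}

\subsection{Weak continuity of the Courant tensor}

\begin{theorem}\label{T:main}
Let $L$ be an elliptic almost Dirac structure on $(M,H)$, and let $1<p\le\infty$.
\begin{enumerate}
\item[$(i)$] Given open sets $U\Subset V\Subset M$, there are $\eps_0,C>0$ with the following property. If $L'$ is an almost Dirac structure and $\eps=\sup_V\dist(L',L)\le\eps_0$, then
$$
\Big|\int_M(N_{L'}-N_L,\psi)\Big|\le C\eps\,\big(1+\|N_{L'}\|_{L^p(V)}\big)\,\|\psi\|_{C^1}
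$$
for every section $\psi$ of $\Lambda^3E^*$ supported in $U$.
\item[$(ii)$] Suppose that $L_k\to L$ locally uniformly. If $N_{L_k}$ is bounded in $L^p_{\rm loc}$, then $N_{L_k}\to N_L$ as distributions. In any case, for every open set $V$,
$$
\|N_L\|_{L^p(V)}\le\liminf_k\|N_{L_k}\|_{L^p(V)} .
$$
\item[$(iii)$] If $L$ is a locally uniform limit of integrable structures $L_k$, then $L$ is integrable. The same holds if each $L_k$ is integrable for its own closed 3-form $H_k$, provided that $H_k$ is bounded in $L^p_{\rm loc}$ and tends to $H$ as a distribution.
\item[$(iv)$] If $M$ is closed, there is $C>0$ such that every almost Dirac structure $L'$ satisfies
$$
\|N_{L'}\|_{L^\infty}\ge\|N_L\|_{L^\infty}-C\big(\sup\nolimits_M\dist(L',L)\big)^{2/3}.
$$
\end{enumerate}
\end{theorem}

The plan of the proof can be read from \eqref{Eq:div}. The first two terms on its right-hand side are divergences, so they pass to the limit. The last one passes to the limit if $\Phi$ is bounded. For $f=1$ we have $\Phi=-\partial\beta$, on which we have no control. Prop.~\ref{P:step1} chooses a better function $f$, and Prop.~\ref{P:step2} bounds the corresponding $\Phi$.

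We work in the setting of Section \ref{S:coord}, with $L_0$ elliptic. Let $D_s(x)$ be the open ball of radius $s$ about $x$, and let $D_s=D_s(0)$. We fix finite exponents $r$ and $q$ with
$$
1<r<p,\qquad \frac1r=\frac1p+\frac1q ,
$$
so that $q\geq r$. Let $\beta,\beta':\overline{D_4}\to\Lambda^2K_0$ be smooth, with $|\beta|,|\beta'|\le\delta\leq 1$, and set
$$
\tau=\tau(\beta),\quad \tau'=\tau(\beta'),\quad \eps=\|\beta'-\beta\|_{L^\infty(D_4)},\quad
A=1+\|\nabla\beta\|_{L^\infty(D_4)}+\|\tau'\|_{L^p(D_4)} .
$$
In the next two propositions, the constants $C$ and the required smallness of $\delta$ depend only on $L_0$, $K_0$, the Hermitian product and the exponents.

We use the Calder\'on--Zygmund theorem \cite{Ste} in the following form. If $P$ is a homogeneous second order operator with constant coefficients, then the Fourier multiplier $\Delta^{-1}P$ is bounded on $L^s(\R^m)$ for $1<s<\infty$.

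\begin{proposition}\label{P:step1}
If $\delta$ is small, there is a smooth function $u$ on $D_3$, with $\|u\|_{L^q(D_3)}\le C\eps$, such that $f=1+u$ and $\Phi=\db f-\partial(f\beta')$ satisfy
\begin{equation}\label{Eq:coulomb}
\db^*\Phi=-\db^*\partial\beta\qquad\text{on } D_3 .
\end{equation}
\end{proposition}

\begin{proof}
Let $R=\Delta^{-1}\db^*\partial$. Let $0\le\chi\le1$ be a cut-off function supported in $D_4$ and equal to $1$ on $D_3$. For small $\delta$, the map $u\mapsto R(\chi u\beta')$ has norm at most $1/2$ on $L^q(\R^m)$. Hence the equation
$$
u-R(\chi u\beta')=R\big(\chi(\beta'-\beta)\big)
$$
has a solution with $\|u\|_{L^q}\le C\eps$. Applying $\Delta$, we obtain
$$
\db^*\db u-\db^*\partial(u\beta')=\db^*\partial(\beta'-\beta)\qquad\text{on } D_3,
$$
which is \eqref{Eq:coulomb}. This scalar equation has smooth coefficients and principal symbol $|\xi|^2(1+O(\delta))$. By elliptic regularity, $u$ is smooth on $D_3$.
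\end{proof}

\begin{proposition}\label{P:step2}
If $\delta$ is small, then $\|\Phi\|_{L^r(D_1)}\le CA$.
\end{proposition}

\begin{proof}
Combining \eqref{Eq:coulomb} with \eqref{Eq:dPhi} for $\beta'$, we get
$$
\Delta\Phi=-\db\db^*(\partial\beta)+\db^*\partial(\beta'\wedge\Phi+f\tau')\qquad\text{on }D_3 .
$$
Consider a ball $D_{2s}(x)\subset D_2$ with indicator function ${\bf 1}$, and define
$$
w=-\Delta^{-1}\db\db^*({\bf 1}\,\partial\beta)+\Delta^{-1}\db^*\partial\big({\bf 1}\,(\beta'\wedge\Phi+f\tau')\big).
$$
Since $\|f\|_{L^q(D_3)}\le C$, H\"older's inequality gives $\|f\tau'\|_{L^r(D_2)}\le CA$. Therefore
$$
\|w\|_{L^r(\R^m)}\le C\delta\,\|\Phi\|_{L^r(D_{2s}(x))}+CA .
$$

The difference $\Phi-w$ is harmonic on $D_{2s}(x)$. Let $\eta\geq0$ be a radial mollifier supported in $D_1$, and let $\eta_s=s^{-m}\eta(\cdot/s)$. By the mean value property,
$$
\Phi=w-w*\eta_s+\Phi*\eta_s\qquad\text{on } D_s(x).
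$$
In the last term we use $\Phi=\db f-\partial(f\beta')$ and move the derivatives onto $\eta_s$. This gives $\|\Phi*\eta_s\|_{L^r(D_s(x))}\le Cs^{-1}\|f\|_{L^r(D_2)}\le Cs^{-1}$. As $s\le1$, we conclude that
\begin{equation}\label{Eq:twoballs}
s\,\|\Phi\|_{L^r(D_s(x))}\le C\delta\, s\,\|\Phi\|_{L^r(D_{2s}(x))}+CA .
\end{equation}

We absorb the first term on the right by a covering argument, as in \cite{LSim}. Let
$$
Q=\sup\big\{s\,\|\Phi\|_{L^r(D_s(x))}\ :\ D_{2s}(x)\subset D_2\big\},
$$
which is finite because $\Phi$ is smooth on $D_3$. Given $D_{2s}(x)\subset D_2$, cover $D_s(x)$ by balls $D_{s/4}(y_i)$ with $y_i\in D_s(x)$, whose number depends only on $m$. Since $D_s(y_i)\subset D_2$, we have $\frac s2\|\Phi\|_{L^r(D_{s/2}(y_i))}\le Q$. Applying \eqref{Eq:twoballs} to each $D_{s/4}(y_i)$ and adding, we find $Q\le C\delta Q+CA$. For small $\delta$ this implies $Q\le CA$. It remains to take $x=0$ and $s=1$.
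\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We first prove a local estimate. Put
$$
v=f\beta'-\beta,\qquad v'=f\beta'\wedge\beta'-\beta\wedge\beta .
$$
By Prop.~\ref{P:step1}, the norms of $u$, $v$ and $v'$ in $L^q(D_1)$ are at most $C\eps$. Subtract \eqref{Eq:div} for the pair $(1,\beta)$ from \eqref{Eq:div} for the pair $(f,\beta')$. Since $\Phi+\partial\beta=\db u-\partial v$, the result is
$$
\tau'-\tau=-u\tau'-(\beta'-\beta)\wedge\Phi+\db v-\tfrac12\partial v'-\beta\wedge(\db u-\partial v).
$$
The first two terms have norm at most $C\eps A$ in $L^r(D_1)$, by H\"older's inequality and Prop.~\ref{P:step2}. We pair the identity with a test function $\psi$ supported in $D_1$, and integrate by parts in the remaining terms. The derivatives fall only on $\psi$ and $\beta$, so
$$
\Big|\int(\tau'-\tau,\psi)\Big|\le C\eps A\,\|\psi\|_{C^1}.
$$
By \eqref{Eq:tau}, replacing $\beta(x)$ by $\beta(sx)$ replaces $\tau(x)$ by $s\,\tau(sx)$. Hence, if $|\beta|,|\beta'|\le\delta$ and $|\beta'-\beta|\le\eps$ on $\overline{D_{4s}}$, and $\psi$ is supported in $D_s$, then
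\begin{equation}\label{Eq:local}
s^{-m}\Big|\int(\tau'-\tau,\psi)\Big|\le C\eps\Big(\frac1s+\|\nabla\beta\|_{L^\infty}+s^{-m/p}\|\tau'\|_{L^p}\Big)\big(\|\psi\|_{L^\infty}+s\|\nabla\psi\|_{L^\infty}\big),
\end{equation}
with all norms taken on $D_{4s}$.

$(i)$ Near a point $x_0\in M$, remove $H$ by a gauge transformation. Let $L_0=L_{x_0}$, and choose a lagrangian complement $K_0$ and coordinates centered at $x_0$ as in Section \ref{S:coord}. On a small ball we have $L=L_\beta$ with $|\beta|\le\delta/2$. For small $\eps_0$ we also have $L'=L_{\beta'}$ there, with $|\beta'|\le\delta$ and $|\beta'-\beta|\le C\eps$. By Lemma \ref{L:spinor},
\begin{equation}\label{Eq:S}
N_{L'}(x)=S(x,\beta'(x))\,\tau'(x)\qquad\text{and}\qquad|\tau'|\le C|N_{L'}|,
\end{equation}
where $S(x,b)$ is a real linear map that depends smoothly on $(x,b)$. Thus
\begin{equation}\label{Eq:Ndiff}
N_{L'}-N_L=S(x,\beta)(\tau'-\tau)+O(\eps|N_{L'}|).
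\end{equation}
The smooth factor $S(x,\beta)$ and the volume density can be absorbed in the test section. So \eqref{Eq:local} proves $(i)$ for sections supported near $x_0$. A finite partition of unity on $\overline U$ gives the general case.

$(ii)$ The first assertion follows from $(i)$. For the second, we may assume that the lower limit is finite and pass to a subsequence that attains it. Then $N_{L_k}\to N_L$ as distributions on $V$, and the $L^p$-norm is lower semicontinuous for this convergence.

$(iii)$ Compute all Courant tensors with respect to $H$. As $L_k$ is integrable for $H_k$,
$$
T_{L_k}(a,b,c)=(H_k-H)(X_a,X_b,X_c).
$$
Hence $N_{L_k}$ is obtained from $H_k-H$ by linear maps that converge locally uniformly. It is therefore bounded in $L^p_{\rm loc}$ and tends to zero as a distribution. By $(ii)$, $N_L=0$.

$(iv)$ Let $\mu=\|N_L\|_{L^\infty}=|N_L(x_0)|$ and $\eps=\sup_M\dist(L',L)$. We may assume that $\mu>0$, that $\eps>0$ is small, and that $\|N_{L'}\|_{L^\infty}\le\mu$. The section $\sigma=N_L/\mu$ satisfies $|\sigma|\le1$. Since $|N_L|^2$ has a maximum at $x_0$, in the coordinates above we have $(N_L,\sigma)\ge\mu-Cs^2$ on $D_s$. By \eqref{Eq:Ndiff} and \eqref{Eq:local} with $p=\infty$,
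$$
\|N_{L'}\|_{L^\infty}\ge\int\eta_s\,(N_{L'},\sigma)\,dx\ge\mu-Cs^2-C\eps/s
$$
for all small $s$. Now take $s=\eps^{1/3}$.
\end{proof}

\begin{remark}\label{R:Nij}
The definition of $N_L$ was used only through \eqref{Eq:S}. The classical Nijenhuis tensor of an almost complex structure, or of a generalized almost complex structure, has the same two properties. Theorem \ref{T:main} therefore holds for these tensors too, measured in any fixed metric.
\end{remark}

\begin{remark}\label{R:bound}
The operator $\tau$ is not weakly continuous without a bound on its values. On $\C^2$, with coordinates $z=x+iy$ and $w$, consider the almost complex structures with $(0,1)$-vector fields
$$
Z_1=\partial_{\bar z}+k^{-1/2}\cos(kx)\,\partial_z,\qquad Z_2=\partial_{\bar w}+k^{-1/2}\sin(kx)\,\partial_z .
$$
They converge to the standard structure in $C^\alpha$ for every $\alpha<1/2$. However, $[Z_1,Z_2]=\frac12(1+k^{1/2}\cos kx)\,\partial_z$. This coefficient is the only component of $\tau$, and it converges to $1/2$ as a distribution.
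\end{remark}

\subsection{Regularization by gauge transformations}

In this section $M$ is closed and $L$ is a generalized complex structure on $(M,H)$. We take $K=\bar L$, so that the structures uniformly close to $L$ are the graphs $L_\beta$ of uniformly small sections $\beta$ of $\Lambda^2\bar L$.

\begin{theorem}\label{T:flow}
There are constants $\eps_0>0$ and $C_0,C_1,\dots$ with the following property. If $L_{\beta_0}$ is integrable and $\eps=\|\beta_0\|_{C^0}\le\eps_0$, then there is an equivalence $\Psi=\varphi_*\circ e^B$ such that $\Psi(L_{\beta_0})=L_{\tilde\beta}$ and
$$
\sup_{x\in M}\dist(\varphi(x),x)\le C_0\eps,\qquad \|\tilde\beta\|_{C^k}\le C_k\eps\quad\text{for all } k\ge0 .
$$
\end{theorem}

We need the following facts from \cite[Thm.~6.1]{LWX} and \cite{Roy}; see also \cite[Sec.~5]{Gua}. The Lie algebroid differential $d_L$ and the Schouten bracket of $\bar L\cong L^*$ make $\Gamma(\Lambda^\bullet\bar L)$, with degrees shifted by one, a differential graded Lie algebra. The structure $L_\beta$ is integrable if and only if
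$$
\tau:=d_L\beta+\tfrac12[\beta,\beta]
$$
vanishes. In that case $d_\beta:=d_L+[\beta,\cdot]$ is the Lie algebroid differential of $L_\beta$, under the identification $L_\beta^*\cong\bar L$. For arbitrary $\beta$ we have $d_\beta\tau=0$ and $d_\beta^2=[\tau,\cdot]$.

As in Section \ref{S:coord}, the operator $\Delta_L=d_Ld_L^*+d_L^*d_L$ has scalar principal symbol $|\xi|_g^2$, for a Riemannian metric $g$ on $M$. We consider the flow
\begin{equation}\label{Eq:flow}
\partial_t\beta=-d_\beta d_L^*\beta-d_L^*\tau=-\Delta_L\beta-[\beta,d_L^*\beta]-\tfrac12d_L^*[\beta,\beta],\qquad\beta|_{t=0}=\beta_0 .
\end{equation}
This quasilinear system is strongly parabolic while $|\beta|$ is small. So it has a smooth solution for a short time \cite[Ch.~15]{Tay}, which a priori depends on the derivatives of $\beta_0$. The next proposition removes this dependence.

\begin{proposition}\label{P:apriori}
There are $\eps_0,t_0>0$ such that, if $\eps=\|\beta_0\|_{C^0}\le\eps_0$, the solution of \eqref{Eq:flow} exists on $[0,t_0]$ and satisfies
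\begin{equation}\label{Eq:smoothing}
|\beta_t|\le2\eps,\qquad|\nabla^k\beta_t|\le C_k\,\eps\,t^{-k/2}\quad(k\geq1).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\eps>0$. Embed $\Lambda^2\bar L$ isometrically in a trivial bundle, and let $\Delta_g$ be the nonnegative scalar Laplacian. Then \eqref{Eq:flow} takes the form
\begin{equation}\label{Eq:schematic}
(\partial_t+\Delta_g)\beta=\beta\star\nabla^2\beta+\nabla\beta\star\nabla\beta+\beta\star\nabla\beta+\beta\star\beta+\ell(\beta,\nabla\beta),
\end{equation}
where each $\star$ is bilinear, $\ell$ is linear, and all coefficients are fixed smooth functions on $M$. For $|\beta|\le1$ we can also write
\begin{equation}\label{Eq:FG}
(\partial_t+\Delta_g)\beta=\dv F+G,\qquad|F|\le C|\beta|(1+|\nabla\beta|),\qquad|G|\le C(|\beta|+|\nabla\beta|^2).
\end{equation}

Suppose that the solution exists on $[0,T]$, with $T\le t_0\le1$, and that on this interval
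\begin{equation}\label{Eq:boot}
|\beta|\le2\eps\qquad\text{and}\qquad\sqrt t\,|\nabla\beta|\le1 .
\end{equation}
This holds for small $T$ because $\beta_0$ is smooth. We will improve both inequalities, with constants independent of $\beta_0$, $T$ and $t_0$.

Fix $(x,t)$ with $0<t\le T$. Take a coordinate ball about $x$ of radius comparable to $\sqrt t$, times the interval $[t/2,t]$, and rescale this cylinder parabolically to unit size. By \eqref{Eq:schematic} and \eqref{Eq:boot}, the rescaled $\beta$ solves a homogeneous {\it linear} system. Its lower order coefficients are bounded, and its leading coefficients are within $C\eps$ of those of a smooth scalar heat operator. For small $\eps$ this difference is absorbed in the interior $W^{2,1}_s$-estimate, with a fixed $s>m+2$. Thus the parabolic $C^{1+\alpha}$-norm of $\beta$ on a smaller cylinder is at most $C\eps$. The coefficients are then H\"older continuous, and repeated use of the interior Schauder estimates bounds each higher derivative by a constant times $\eps$ (see \cite{LSU} for both estimates). Scaling back gives the derivative bounds in \eqref{Eq:smoothing}. In particular, $\sqrt t\,|\nabla\beta|\le C_1\eps$.

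For the bound on $|\beta|$, let $h=h(x,y,t-s)$ be the heat kernel of $\Delta_g$. It is positive, has integral $1$ in $y$, and satisfies $\int|\nabla_yh|\,dy\le C(t-s)^{-1/2}$. Put
$$
I=\int_0^t\!\!\int_Mh\,|\nabla\beta|^2\,dy\,ds,\qquad J=\int_0^t\!\!\int_M|\nabla_yh|\,|F|\,dy\,ds .
$$
The gradient bound gives
$$
J\le C\eps\int_0^t(t-s)^{-1/2}(1+\eps s^{-1/2})\,ds\le C\eps(\sqrt t+\eps).
$$
By \eqref{Eq:FG} and Young's inequality, for small $\eps$ we have
\begin{align*}
(\partial_t+\Delta_g)|\beta|^2&=-2|\nabla\beta|^2+2\dv(\beta,F)-2(\nabla\beta,F)+2(\beta,G)\\
&\le-|\nabla\beta|^2+2\dv(\beta,F)+C\eps^2 .
\end{align*}
Duhamel's formula for $|\beta|^2\geq0$ then yields $I\le\eps^2+4\eps J+C\eps^2t\le C\eps^2$. Duhamel's formula for $\beta$ yields
$$
|\beta(x,t)|\le\eps+J+C\eps t+CI\le\eps+C\eps(\sqrt{t_0}+\eps).
$$

Choose $t_0$ and $\eps_0$ so that the right-hand side is at most $\frac32\eps$ and $C_1\eps_0\le\frac12$. Then \eqref{Eq:boot} implies a strict improvement of itself, together with bounds on all derivatives for positive times. By continuation, the solution exists and satisfies \eqref{Eq:boot} on all of $[0,t_0]$.
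\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flow}]
Let $\beta_t$ be the solution given by Prop.~\ref{P:apriori}. We first check that it stays integrable. Using $d_\beta^2=[\tau,\cdot]$ and $d_\beta\tau=0$, we get
$$
\partial_t\tau=d_\beta\,\partial_t\beta=-(d_\beta d_L^*+d_L^*d_\beta)\tau-[\tau,d_L^*\beta].
$$
This is a linear strongly parabolic system for $\tau$, with smooth coefficients on $M\times[0,t_0]$. Since $\tau$ vanishes initially, it vanishes for all $t$. So \eqref{Eq:flow} reduces to
\begin{equation}\label{Eq:gaugeflow}
\partial_t\beta=d_\beta u,\qquad u=-d_L^*\beta .
\end{equation}

Let $L_t=L_{\beta_t}$. For small $\eps_0$ we have $L_t\cap\bar L_t=0$, so $e\mapsto\langle e,\cdot\rangle|_{L_t}$ is a real isomorphism $\TT M\to L_t^*$, with uniformly bounded inverse. Let $e_t$ be the real section that corresponds to $u_t$, and let $\Psi_t$ be the equivalences that it generates. For $a,b\in\Gamma(L_t)$, the identities \eqref{Eq:axioms} give
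$$
\langle[e_t,a]_H,b\rangle=-X_a\langle e_t,b\rangle+X_b\langle e_t,a\rangle+\langle e_t,[a,b]_H\rangle=-(d_{\beta_t}u_t)(a,b).
$$
Now take $a,b\in\Gamma(L)$, and put $a_t=a_{\beta_t}$ and $b_t=b_{\beta_t}$. Then $\langle\partial_ta_t,b_t\rangle=(\partial_t\beta)(a,b)$. By \eqref{Eq:gaugeflow}, the section $\partial_ta_t+[e_t,a_t]_H$ pairs to zero with $L_t$, and hence lies in $L_t$. By \eqref{Eq:Psi},
$$
\tfrac{d}{dt}\big(\Psi_t^{-1}a_t\big)=\Psi_t^{-1}\big(\partial_ta_t+[e_t,a_t]_H\big)\in\Gamma(\Psi_t^{-1}L_t).
$$
Thus $\Psi_t^{-1}L_t$ does not depend on $t$, that is, $L_t=\Psi_t(L_{\beta_0})$.

We take $\Psi=\Psi_{t_0}$ and $\tilde\beta=\beta_{t_0}$. The bounds on $\tilde\beta$ follow from \eqref{Eq:smoothing}. The bound on $\varphi$ follows by integrating $|e_t|\le C\eps t^{-1/2}$.
\end{proof}

Gualtieri's deformation theorem \cite[Sec.~5]{Gua} supplies the second arrow of Diagram \eqref{Diagram}. It states that the small solutions of
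\begin{equation}\label{Eq:Kuranishi}
d_L\beta+\tfrac12[\beta,\beta]=0,\qquad d_L^*\beta=0
\end{equation}
are parametrized by the zero set of an analytic map from a neighborhood of $0\in H^2(M,L)$ to $H^3(M,L)$. It also states that every integrable $L_\beta$, with $\beta$ small in a Sobolev norm of high order, is equivalent to a member of this family. Together with Theorem \ref{T:flow}, this proves:

\begin{corollary}\label{C:Kuranishi}
On a closed manifold, every generalized complex structure that is sufficiently $C^0$-close to $L$ is equivalent to a member of the finite-dimensional family \eqref{Eq:Kuranishi}.
\end{corollary}

\section{Examples revisited}\label{S:examples}

\subsection{Almost complex structures}

An almost complex structure $J$ defines the elliptic structure $L=T^{0,1}M\oplus(T^{1,0}M)^*$, whose Courant tensor is equivalent to the Nijenhuis tensor $N_J$. Suppose that $M$ is closed and that $J$ is not integrable, as for the octonionic structure on $S^6$. Theorem \ref{T:main}$(i)$, with $p=2$ and $\psi=N_J$, gives
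$$
\|N_{J'}\|_{L^2}\ge\|N_J\|_{L^2}-C\,\|J'-J\|_{C^0}.
$$
In particular, the Nijenhuis energy cannot be made arbitrarily small, as in \cite{Eva}, within a small uniform neighborhood of $J$.

Next we show that the exponent in Theorem \ref{T:main}$(iv)$ is optimal. On the flat torus $\C^2/2\pi\mathbb Z[i]^2$, with $z=x+iy$, let $J_a$ have the $(0,1)$-vector fields $\partial_{\bar z}$ and $\partial_{\bar w}+a(x)\partial_z$, where $a$ is real and periodic. Their bracket is $\frac12a'\partial_z$. So $N_{J_a}$ is a constant multiple of the real part of $a'\,(d\bar z-a\,dw)\wedge d\bar w\otimes\partial_z$. In the flat metric,
$$
|N_{J_a}|=c\,|a'|\sqrt{1+a^2}=c\,|(\Theta\circ a)'|,\qquad \Theta(t)=\int_0^t\sqrt{1+s^2}\,ds,
$$
for a constant $c>0$. The map $\Theta$ is a diffeomorphism of $\R$ with 1-Lipschitz inverse.

Define $a_0$ by $\Theta\circ a_0=\sin$, so that $\|N_{J_{a_0}}\|_{L^\infty}=c$. Truncating $\cos x$ at the heights $\pm\cos s$ changes it by $O(s^3)$ in $L^1$ and keeps its mean equal to zero. After smoothing and integrating, we obtain a periodic function $g_s$ with $|g_s'|\le\cos s$ and $|g_s-\sin|\le Cs^3$. For $a_s=\Theta^{-1}\circ g_s$ and small $s$, we then have
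$$
\|J_{a_s}-J_{a_0}\|_{C^0}\le Cs^3,\qquad\|N_{J_{a_s}}\|_{L^\infty}\le\|N_{J_{a_0}}\|_{L^\infty}-cs^2/4 .
$$

\subsection{Holomorphic Poisson deformations}

\begin{corollary}
Let $X$ be a closed complex manifold with $H^1(X,T_X)=0$ and $H^2(X,\mathcal O_X)=0$, for instance $\C P^n$, and let $H=0$. Every generalized complex structure sufficiently $C^0$-close to the complex structure of $X$ is equivalent to $L_\sigma$, for a holomorphic Poisson bivector field $\sigma$ on $X$.
\end{corollary}

\begin{proof}
Here $d_L$ is the Dolbeault operator on $(0,\bullet)$-forms with values in $\Lambda^\bullet T_X$. We use the metrics induced by a Hermitian metric on $X$. By Corollary \ref{C:Kuranishi}, it is enough to consider a small solution $\beta$ of \eqref{Eq:Kuranishi}.

By the hypotheses, the harmonic part $\sigma$ of $\beta$ is a holomorphic bivector field. The difference $\gamma=\beta-\sigma$ is coexact, so $\|\gamma\|_{W^{1,2}}\le C\|d_L\gamma\|_{L^2}$. Moreover,
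$$
d_L\gamma=-\tfrac12[\sigma,\sigma]-[\sigma,\gamma]-\tfrac12[\gamma,\gamma].
$$
The trivector field $[\sigma,\sigma]$ is holomorphic, hence harmonic and orthogonal to $d_L\gamma$. It follows that $\|d_L\gamma\|_{L^2}\le C\|\beta\|_{C^1}\|\gamma\|_{W^{1,2}}$. For small $\beta$ this forces $\gamma=0$, and then $[\sigma,\sigma]=0$.
\end{proof}

\subsection{Generalized K\"ahler structures and foliations}

A generalized K\"ahler structure is a pair of generalized complex structures subject to pointwise algebraic conditions. By Theorem \ref{T:main}$(iii)$, an almost generalized K\"ahler structure that is a uniform limit of generalized K\"ahler structures is itself generalized K\"ahler. No assumption is needed on the types or on the loci where they change.

A complex distribution $\mathcal V\subset TM\otimes\C$ with annihilator $\mathcal V^\circ$ defines $L=\mathcal V\oplus\mathcal V^\circ$. This structure is integrable if and only if $\mathcal V$ is involutive. It is elliptic if and only if $\mathcal V+\bar{\mathcal V}=TM\otimes\C$. Distributions with both properties are the transversely holomorphic foliations, so these form a $C^0$-closed subset of the elliptic distributions.

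\section{Example: A non-integrable limit of CR structures}\label{S:CR}

An almost CR structure on a 5-manifold is a complex distribution $\mathcal V$ of rank $2$ with $\mathcal V\cap\bar{\mathcal V}=0$. It is a CR structure if it is involutive. At each point, $\mathcal V\oplus\mathcal V^\circ$ contains exactly one line of real covectors. We show that this is enough for Theorem \ref{T:main}$(iii)$ to fail.

\subsection{The model}

Choose a real smooth function $\chi$, supported in $(-1,1)$, with $\sum_{n\in\mathbb Z}\chi(x-n)^2=1$. On $\R^2$ define
$$
P=\sum_{n\ \rm even}\chi(x_1-n)e^{-inx_2},\qquad Q=\sum_{n\ \rm odd}\chi(x_1-n)e^{-inx_2},\qquad
g=\begin{pmatrix}P&-\bar Q\\ Q&\bar P\end{pmatrix}.
$$
In each sum the terms have disjoint supports. Hence $|P|^2+|Q|^2=1$, and $g$ takes values in $SU(2)$. We have
$$
g^{-1}\partial_jg=\begin{pmatrix}i\alpha_j&-\bar\phi_j\\ \phi_j&-i\alpha_j\end{pmatrix},\qquad
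i\alpha_j=\bar P\partial_jP+\bar Q\partial_jQ,\qquad\phi_j=P\partial_jQ-Q\partial_jP .
$$
The operators $\partial_1$ and $\partial_2+ix_1$ send $P$ and $Q$ to bounded functions. It follows that $\alpha_1$, $\alpha_2+x_1$, $\phi_1$ and $\phi_2$ are bounded on $\R^2$. Thus the functions
$$
a_j(x_1,x_2,\theta)=-\alpha_j-i\operatorname{Re}(\phi_je^{2i\theta}),\qquad j=1,2,
$$
are such that $a_1$ and $a_2-x_1$ are bounded on $\R^3$.

\begin{lemma}\label{L:commute}
The complex vector fields $Y_j=\partial_j+a_j\partial_\theta$ commute.
\end{lemma}

\begin{proof}
Let $\zeta=(e^{i\theta},e^{-i\theta})^t$, and consider the map $F=[g\zeta]:\R^3\to\C P^1$. We compute
$$
g^{-1}Y_j(g\zeta)=\Big(\big(i(\alpha_j+a_j)-\bar\phi_je^{-2i\theta}\big)e^{i\theta},\ \big(\phi_je^{2i\theta}-i(\alpha_j+a_j)\big)e^{-i\theta}\Big)^t .
$$
By the definition of $a_j$, this equals $i\operatorname{Im}(\phi_je^{2i\theta})\,\zeta$. So $Y_jF=0$ in every affine chart of $\C P^1$. The bracket $[Y_1,Y_2]$ is a multiple of $\partial_\theta$ that annihilates $F$. For fixed $(x_1,x_2)$, the function $F$ is a M\"obius transform of $e^{2i\theta}$, so $\partial_\theta F\neq0$. Hence $[Y_1,Y_2]=0$.
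\end{proof}

\subsection{The limit}

\begin{theorem}
On $\R^5$, with coordinates $(x_1,y_1,x_2,y_2,t)$, the almost CR structure
$$
\mathcal V=\operatorname{span}\{\partial_{x_1}+i\partial_{y_1},\ \partial_{x_2}+i\partial_{y_2}+x_1\partial_t\}
$$
is not involutive, but it is a uniform limit of CR structures.
\end{theorem}

\begin{proof}
The bracket of the two generators is $\partial_t$, which does not lie in $\mathcal V$. Let $\mathcal V_k$ be spanned by
$$
\partial_{x_j}+i\partial_{y_j}+k^{-1}a_j(kx_1,kx_2,k^2t)\,\partial_t,\qquad j=1,2 .
$$
In the variables $(kx_1,kx_2,\theta=k^2t)$ these fields are $kY_j+i\partial_{y_j}$. They commute by Lemma \ref{L:commute}, since their coefficients do not depend on $y_1,y_2$. The projection to $\C^2$ maps $\mathcal V_k$ isomorphically onto $T^{0,1}\C^2$, so $\mathcal V_k\cap\bar{\mathcal V}_k=0$. Thus $\mathcal V_k$ is a CR structure. Finally, $a_1$ and $a_2-x_1$ are bounded, so the generators of $\mathcal V_k$ differ from those of $\mathcal V$ by $O(1/k)$, uniformly on $\R^5$.
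\end{proof}

\end{document}
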